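\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\problem}[3]{\par\medskip\noindent\textsc{#1}\\[1ex]
\begin{tabular}{lp{0.8\textwidth}}
\emph{Instance:} & #2\\
\emph{Question:} & #3
\end{tabular}\par\medskip}

\title{Short Proofs for Graph Roots Without Short Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Joining all pairs of vertices at distance two in a graph $H$ produces its square $H^2$. Farzad, Lau, Le and Tuy studied how the difficulty of recovering $H$ from $H^2$ depends on the girth of $H$. We give short, self-contained proofs of their three main results.
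\begin{itemize}
\item Squares of graphs of girth at least $7$ are characterized by the way their maximal cliques overlap. The root is unique up to isomorphism.
\item A square root of girth at least $6$ can be found in polynomial time whenever there is one.
\item Deciding whether there is a square root of girth $4$ is NP-complete.
\end{itemize}
The algorithm rests on a single identity between neighborhoods, which both starts the reconstruction and continues it. It can be implemented in time $O(m^{3/2})$ on connected graphs with $m$ edges.
\end{abstract}

\section{Introduction}

Squaring a graph is easy, and undoing the operation is hard. We call $H$ a \emph{square root} of $G$, and write $G=H^2$, if the two graphs have the same vertices and the edges of $G$ are the pairs at distance one or two in $H$. Motwani and Sudan~\cite{MS} showed that it is NP-complete to decide whether a graph has a square root. Restricted roots behave better. A tree root is unique up to isomorphism by a theorem of Ross and Harary~\cite{RH}, and Lau~\cite{Lau} showed how to find a bipartite root in polynomial time.

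Farzad, Lau, Le and Tuy~\cite{FLLT,FLLTj} classified the problem by the girth of the root. In~\cite{FLLT} they characterized the squares of graphs of girth at least $7$, recognized the squares of graphs of girth at least $6$ in time $O(\delta n^4)$, where $\delta$ is the minimum degree, and showed NP-completeness for girth $4$. Adamaszek and Adamaszek~\cite{AA6} then extended uniqueness of the root from girth $7$ to girth $6$. Farzad and Karimi~\cite{FK} showed NP-completeness for the remaining girth, $5$.

This paper reproves the three results of~\cite{FLLT} in full. In Section~\ref{sec:seven} we obtain the characterization for girth at least $7$. The maximal cliques are read off from an intersection of two neighborhoods, which replaces the extremal argument and case analysis of~\cite{FLLT}. The root is then built by assigning one clique to each inner vertex.

Section~\ref{sec:six} contains the algorithm for girth at least $6$. The plan of guessing one neighborhood, growing the root from it and testing the result comes from~\cite{Lau,FLLT}. Our growth rule is a symmetric form of the one in~\cite{FLLT}, and the underlying identity, written as a plain union, is in~\cite{AA6}. The latter paper also notes that a path on three vertices determines the root, by a recursion with a separate rule for end-vertices. Our simplification is that the growth identity, used twice, also supplies the first neighborhood, as an intersection of three neighborhoods of $G$. Hence we need neither the analysis of connected components in~\cite{FLLT}, with its auxiliary problem and its cases, nor any special treatment of end-vertices. Only $2\delta$ starts have to be tried.

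In Section~\ref{sec:four} we prove NP-completeness for girth $4$ by a trimmed version of the reduction in~\cite{FLLT}. The three sections can be read independently. They use no earlier result on graph roots.

\medskip
\noindent\textbf{Definitions and notation:}
Graphs are finite and simple. A graph $G$ has vertex set $V_G$ and edge set $E_G$. We write $N_G(v)$ for the set of neighbors of $v$, and put $N_G[v]=N_G(v)\cup\{v\}$ and $\deg_G(v)=|N_G(v)|$. The subgraph induced by $X$ is $G[X]$. An \emph{end-vertex} has degree one, and a \emph{star} is a graph $K_{1,k}$ with $k\ge1$. The \emph{girth} is the minimum length of a cycle, or $\infty$ for a forest.

A graph and its square have the same components, so we take $G$, and hence each of its roots, to be connected. The letters $n$, $m$ and $\delta$ denote the number of vertices, the number of edges and the minimum degree of $G$. Two facts are immediate from the definition. First, $H^2$ is the union of the complete graphs on the sets $N_H[v]$. Second, if $n\ge3$ and $G$ has a root, then every edge of $G$ lies in a triangle of $G$.

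\section{Roots of girth at least seven}\label{sec:seven}

We first identify the maximal cliques of the square.

\begin{proposition}\label{prop:cliques}
Let $G=H^2$, where $n\ge 3$ and $H$ has girth at least seven.
\begin{enumerate}
\item[(i)] If $yxz$ is a path in $H$, then $N_G[y]\cap N_G[z]=N_H[x]$.
\item[(ii)] The maximal cliques of $G$ are the sets $N_H[x]$ with $\deg_H(x)\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The inclusion $\supseteq$ is clear. Suppose $w\notin N_H[x]$ is within distance two of both $y$ and $z$ in $H$. Shortest paths from $w$ to $y$ and to $z$ avoid $x$. So $H-x$ has a $y$--$z$ path of length at most four, and $H$ has a cycle of length at most six, a contradiction.

(ii) If $\deg_H(x)\ge2$, the clique $N_H[x]$ is maximal by (i). Conversely, a maximal clique has at least three vertices, so two of them are non-adjacent in $H$. These two have a common neighbor $x$ in $H$, and by (i) the clique lies in $N_H[x]$.
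\end{proof}

\begin{definition}[\cite{FLLT}]
An edge of $G$ is \emph{forced} if two or more maximal cliques contain it. The forced edges and their endpoints form a subgraph $F$ of $G$.
\end{definition}

\begin{theorem}\label{thm:seven}
A connected, non-complete graph $G$ has a square root of girth at least seven if and only if
\begin{enumerate}
\item[(i)] each vertex outside $V_F$ lies in just one maximal clique;
\item[(ii)] each forced edge lies in just two maximal cliques;
\item[(iii)] any two forced edges with a common endpoint lie together in a maximal clique;
\item[(iv)] $F[Q\cap V_F]$ is a star whenever $Q$ is a maximal clique; and
\item[(v)] $F$ is a connected graph of girth at least seven.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be such a root, and let $I$ be the set of its vertices of degree at least two. Then $H[I]$ is connected, and $|I|\ge2$ because $G$ is not complete. By Proposition~\ref{prop:cliques}, the maximal cliques are the sets $N_H[v]$, $v\in I$. As $H$ has no $C_3$ or $C_4$, for distinct $u,v\in I$ the set $N_H[u]\cap N_H[v]$ equals $\{u,v\}$ if $uv\in E_H$, and has at most one element otherwise. Thus $F=H[I]$, and a forced edge $uv$ lies only in $N_H[u]$ and $N_H[v]$. This gives (ii) and (v). Conditions (iii) and (iv) hold because $N_H[v]\cap I=N_F[v]$. Condition (i) holds because an end-vertex of $H$ lies only in the clique of its neighbor.

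Now assume (i)--(v). We choose pairwise distinct maximal cliques $Q_v$, $v\in V_F$, with
\begin{equation}\label{eq:label}
Q_v\cap V_F=N_F[v].
\end{equation}
If $F$ is a single edge, take the two maximal cliques containing it. Otherwise the sets $N_F[v]$ are pairwise distinct by (v), so it is enough to satisfy \eqref{eq:label}.
\begin{itemize}
\item Let $\deg_F(v)\ge2$. By (iii), $N_F[v]$ is a clique of $G$. Extend it to a maximal clique $Q_v$. The star in (iv) must have center $v$, which gives \eqref{eq:label}.
\item Let $N_F(v)=\{u\}$, so that $\deg_F(u)\ge2$. Let $Q_v$ be the maximal clique through $uv$ other than $Q_u$. A third vertex of its star would be an $F$-neighbor of $u$, and so would lie in $Q_u$. But three vertices of $Q_u\cap Q_v$ form a triangle in $F$, contrary to (v). This gives \eqref{eq:label}.
\end{itemize}
Any maximal clique contains a forced edge $uv$ by (iv), and so is $Q_u$ or $Q_v$ by (ii).

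Form $H$ by joining each $v\in V_F$ to the other vertices of $Q_v$. By \eqref{eq:label}, $H[V_F]=F$ and $N_H[v]=Q_v$ for all $v\in V_F$. By (i), all remaining vertices are end-vertices of $H$. Hence $H$ has the same girth as $F$, and $H^2$ is the union of the complete graphs on the sets $Q_v$, which is $G$.
\end{proof}

Recognition and uniqueness for girth at least seven follow from the next section; see Corollary~\ref{cor:g} and Theorem~\ref{thm:unique}.

\section{Roots of girth at least six}\label{sec:six}

We now solve the following problem, assuming $n\ge3$ to avoid trivialities.

\problem{square of graph with girth at least six}{A graph $G$.}{Has $G$ a square root whose girth is six or more?}

\subsection{Neighborhoods in the root}

If the root has girth at least six, a triangle of $G$ that contains one edge of the root contains exactly two. We record this as an identity, in which $\sqcup$ denotes disjoint union.

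\begin{lemma}\label{lem:key}
Let $G=H^2$, where $H$ has girth at least six.
\begin{enumerate}
\item[(i)] If $uv\in E_H$, then $N_G[u]\cap N_G[v]=N_H(u)\sqcup N_H(v)$.
\item[(ii)] If $acb$ is a path in $H$, then $N_G[a]\cap N_G[c]\cap N_G[b]=N_H[c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inclusion $\supseteq$ is clear, and the union is disjoint since $H$ has no triangle. Any further vertex on the left would be at distance exactly two from both $u$ and $v$ in $H$. This would give a closed walk of length five, and hence a $C_3$ or $C_5$.

(ii) Apply (i) to $ca$ and to $cb$, and intersect. The result is $N_H(c)\cup\big(N_H(a)\cap N_H(b)\big)$. Since $H$ has no $C_4$, we have $N_H(a)\cap N_H(b)=\{c\}$.
\end{proof}

\subsection{The algorithm}

Part (ii) of the lemma gives one neighborhood of the root, and part (i) gives the others. In Algorithm~1 the set $S(v)$ is the current guess for $N_H(v)$.

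\begin{center}
ALGORITHM 1\\[1ex]
\fbox{\begin{minipage}{0.92\textwidth}
\begin{tabbing}
\textbf{Input:} A connected graph $G$ with at least three vertices.\\
\textbf{Output:} All square roots of $G$ of girth at least six.\\[1ex]
0.\quad\=\qquad\=\qquad\=\qquad\=\kill
1.\> $x\leftarrow$ a vertex of minimum degree\\
2.\> \textbf{for} each $y\in N_G(x)$ with $N_G(x)\cap N_G(y)\ne\emptyset$ \textbf{do}\\
3.\>\> $z\leftarrow$ any one vertex of $N_G(x)\cap N_G(y)$\\
4.\>\> \textbf{for} each $c\in\{x,y\}$ \textbf{do}, starting with all sets $S(v)$ undefined,\\
5.\>\>\> $S(c)\leftarrow\big(N_G[x]\cap N_G[y]\cap N_G[z]\big)\setminus\{c\}$\\
6.\>\>\> \textbf{while} some defined $S(u)$ contains a $v$ with $S(v)$ undefined \textbf{do}\\
7.\>\>\>\> $S(v)\leftarrow\big(N_G[u]\cap N_G[v]\big)\setminus S(u)$\\
8.\>\>\> $R\leftarrow$ the graph on $V_G$ with the edges $uv$, $v\in S(u)$\\
9.\>\>\> \textbf{if} $R^2=G$ and $R$ has girth at least six \textbf{then} output $R$
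\end{tabbing}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:six}
Algorithm~1 finds all square roots of $G$ of girth at least six in time $O(\delta nm)$. In particular, \textsc{square of graph with girth at least six} is solvable in time $O(\delta n^3)$.
\end{theorem}

\begin{proof}
By line~9, every output is such a root. Conversely, let $H$ be such a root and let $y\in N_H(x)$. The edge $xy$ lies in a triangle of $G$, so line~3 picks a vertex $z$ for it. By Lemma~\ref{lem:key}(i), $z$ is adjacent in $H$ to some $c\in\{x,y\}$. Thus $x,y,z$ form a path of $H$ with middle vertex $c$. In the round for this $y$ and $c$, line~5 sets $S(c)=N_H(c)$ by Lemma~\ref{lem:key}(ii). By Lemma~\ref{lem:key}(i) and induction, each execution of line~7 sets $S(v)=N_H(v)$. Since $H$ is connected, every vertex is reached, and $R=H$.

There are at most $2\delta$ rounds. Each round computes at most $n$ sets, in time $O(n)$ per set. Always $S(v)\subseteq N_G(v)$, so $R$ has at most $m$ edges. A breadth-first search from every vertex therefore finds $R^2$ and the girth of $R$ in time $O(nm)$; compare~\cite{IR}.
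\end{proof}

Replacing six by a larger number in line~9 gives the following.

\begin{corollary}\label{cor:g}
For every $g\ge6$, a square root of girth at least $g$ can be found, or shown not to exist, in time $O(\delta nm)$, and hence in time $O(n^2m)$.
\end{corollary}

\subsection{Further considerations}

Lemma~\ref{lem:key} also yields uniqueness. For girth at least seven this is due to~\cite{FLLT}. The stronger statement below and the map $f$ are due to Adamaszek and Adamaszek~\cite{AA6}; we only shorten the verification.

\begin{theorem}\label{thm:unique}
Any two square roots of $G$ of girth at least six are isomorphic.
\end{theorem}

\begin{proof}
Let $H\ne H'$ be such roots. As in the proof of Theorem~\ref{thm:six}, a path on three vertices determines a root. So $M=E_H\cap E_{H'}$ is a matching. Let $f$ exchange the ends of each edge of $M$ and fix all other vertices. Since $f$ is an involution, and by symmetry, it suffices to show that $f(u)f(v)\in E_{H'}$ for all $uv\in E_H$.

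This is clear for $uv\in M$. Otherwise $H'$ has a path $uwv$, and by Lemma~\ref{lem:key}(i) we may assume $uw\in E_H$ and $vw\notin E_H$. Thus $f(u)=w$. If $vt\in M$ for some $t$, then $uvt$ is a path in $H$, and $w\in N_G[u]\cap N_G[v]\cap N_G[t]$. Lemma~\ref{lem:key}(ii) then gives $vw\in E_H$, a contradiction. So $f(v)=v$, and $f(u)f(v)=wv\in E_{H'}$.
\end{proof}

A more careful implementation improves on the bound of Theorem~\ref{thm:six}, and on the bound $O(nm)$ quoted in~\cite{FK}. Nothing else in the paper depends on it.

\begin{theorem}\label{thm:fast}
Algorithm~1 can be implemented in time $O(m^{3/2})$.
\end{theorem}

\begin{proof}
First compute $t(uv)=|N_G[u]\cap N_G[v]|$ for all $uv\in E_G$ by the usual method for listing triangles~\cite{CN}: for each $u$, mark $N_G[u]$ and scan $N_G[v]$ for the neighbors $v$ with $\deg_G(v)\le\deg_G(u)$. If $N_G[v]$ is scanned $k$ times, then $k^2\le k\deg_G(v)\le2m$. So this takes time $O(m^{3/2})$. Since $\delta^2\le\delta n\le2m$, it remains to run each round in time $O(m)$.

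For lines 6--7, keep the vertices $u$ with $S(u)$ defined in a queue. When $u$ leaves the queue, mark $N_G[u]\setminus S(u)$, and scan $N_G[v]$ for each $v\in S(u)$ with $S(v)$ undefined. Each adjacency list is read a bounded number of times. Lines 3, 5 and 8 also take linear time.

For line~9, list for each $v$ the paths of $R$ of length one or two that start at $v$. Check that they end at each vertex of $N_G(v)$ exactly once and nowhere else, stopping at the first violation. This takes time $O(m)$ in total, and it succeeds if and only if $R^2=G$ and $R$ has no $C_3$ or $C_4$. In that case, $R$ has no $C_5$ if and only if
\[
t(uv)=\deg_R(u)+\deg_R(v)\qquad\text{for all } uv\in E_R .
\]
Indeed, necessity is Lemma~\ref{lem:key}(i). If $uv$ lies on a $C_5$, this cycle is chordless. Its vertex opposite to $uv$ then belongs to $N_G[u]\cap N_G[v]$ but not to the subset $N_R(u)\sqcup N_R(v)$, so the equation fails.
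\end{proof}

\section{Roots of girth four}\label{sec:four}

The following problem clearly belongs to NP.

\problem{square of graph with girth four}{A graph $G$.}{Has $G$ a square root whose girth is exactly four?}

As in~\cite{FLLT}, we start from the NP-complete problem~\cite[Problem SP4]{GJ} below.

\problem{set splitting}{Subsets $d_1,\dots,d_k$ of a finite set $S$, where $k\ge1$.}{Is there a \emph{splitting}, that is, a partition $S=S_1\sqcup S_2$ in which both parts meet every $d_j$?}

The four partition vertices in our reduction come from~\cite{FLLT}, which builds on~\cite{LC,Lau}. Tails go back to~\cite{MS}, and describing the instance as a power of a fixed graph plus extra edges follows~\cite{AAr}. We shorten the tails from three vertices to two, and we need no special connection vertex.

Add the set $d_0=S$, which does not change the answer. Let $K$ be the bipartite graph consisting of the elements of $S$ and, for each $0\le j\le k$, a path $D_jD_j'D_j''$ whose end $D_j$ is joined to the elements of $d_j$. The graph $G$ is obtained from $K^2$ by adding a chordless cycle $P_1P_2P_3P_4$ on four new vertices, and joining each $P_i$ to all of $S\cup\{D_0,\dots,D_k\}$. This takes polynomial time.

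\begin{lemma}\label{lem:yes}
A splitting yields a square root of $G$ of girth four.
\end{lemma}

\begin{proof}
Obtain $H$ from $K$ by joining $P_1$ and $P_2$ to $S_1$, joining $P_3$ and $P_4$ to $S_2$, and adding the edges $P_2P_3$ and $P_4P_1$.

A path of length two through some $P_i$ with both ends in $K$ joins two elements of $S$. These already have the common neighbor $D_0$, so $H^2$ and $G$ agree on $V_K$. The neighbors of $P_1$ in $H$ are $P_4$ and the elements of $S_1$. Through $P_4$ it reaches $S_2$, and through $S_1$ it reaches $P_2$ and every $D_j$. It reaches nothing else in two steps, so it has the same neighbors in $H^2$ as in $G$. The other $P_i$ are symmetric. Hence $H^2=G$.

Since $K$ is bipartite and no $N_H(P_i)$ contains an edge of $H$, there is no triangle in $H$. Two elements of $d_1$ form a $C_4$ with $D_0$ and $D_1$.
\end{proof}

\begin{lemma}\label{lem:no}
Any square root $H$ of $G$ yields a splitting.
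\end{lemma}

\begin{proof}
Note that $ab\in E_H$ implies $N_H[a]\subseteq N_G[b]$. Fix $j$ and put $T=\{D_j,D_j',D_j''\}$. Then $N_G[D_j'']=T$ and $N_G[D_j']=T\cup d_j$.

Suppose $D_jD_j'\notin E_H$. Then $D_j$ and $D_j''$ have no common neighbor in $H$, so $D_jD_j''\in E_H$ and $N_H[D_j]\subseteq T$. Thus $D_j''$ is the only neighbor of $D_j$ in $H$, and $N_G[D_j]=N_H[D_j'']\subseteq T$. This is false, since $P_1\in N_G[D_j]$.

So $D_jD_j'\in E_H$, and $N_H(D_j)\subseteq\{D_j',D_j''\}\cup d_j$. Each $P_i$ is therefore at distance exactly two from $D_j$ in $H$. As $P_i$ is not adjacent in $G$ to $D_j'$ or $D_j''$, it has an $H$-neighbor in $d_j$. Finally, $P_1P_3\notin E_G$, so $P_1$ and $P_3$ have no common $H$-neighbor. Hence $S_1=S\cap N_H(P_1)$ and $S_2=S\setminus S_1$ both meet every $d_j$.
\end{proof}

The two lemmas together prove the last of the three results.

\begin{theorem}
It is NP-complete to decide \textsc{square of graph with girth four}.
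\end{theorem}

\section{Conclusion and open problems}

Both positive results of~\cite{FLLT} come from writing a closed neighborhood of the root as an intersection of closed neighborhoods of the square. Two neighborhoods suffice for girth at least seven, and three suffice for girth at least six.

We do not know whether the time $O(m^{3/2})$ can be reduced to linear, as it can for tree roots~\cite{Lau}. It is also suggested in~\cite{FLLT} that roots with no $C_3$ or $C_5$ can be found in polynomial time. Lemma~\ref{lem:key}(i) holds for such roots, so only line~5 of Algorithm~1 relies on the absence of $C_4$ to construct the candidates. What is missing is a way to list polynomially many possibilities for the first neighborhood.

\end{document}
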